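# The Restricted Burnside Problem for $n$-Transposition Groups, Keis and Bruck Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there are only finitely many finite groups generated by $m$ elements $a$ such that $a^n=[g,a]^n=1$ for all $g$ in the group. This solves the Restricted Burnside Problem for $n$-transposition groups, for involutory quandles, and for Bruck loops of every odd exponent.

## 1. Introduction

Write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. We call an element $a$ of a group $G$ an *$n$-Burnside element* if
$$a^n=1\quad\text{and}\quad [g,a]^n=1\ \text{ for all } g\in G.$$

**Theorem 1.** *There is a function $f(m,n)$ such that every finite group generated by $m$ elements that are $n$-Burnside has order at most $f(m,n)$.*

An *$n$-transposition group* is a group generated by a normal set $D$ of involutions with $|de|\le n$ for all $d,e\in D$. A *kei*, or involutory quandle, has *exponent $n$* if every sequence with $x_{i+1}=x_{i-1}*x_i$ satisfies $x_n=x_0$. A *Bruck loop* is a left Bol loop in which $(xy)^{-1}=x^{-1}y^{-1}$.

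**Corollary 2.** *For fixed $m$ and $n$, the following have bounded order:*

1. *finite $n$-transposition groups generated by $m$ elements of $D$;*
2. *finite $m$-generated keis of exponent $n$;*
3. *finite $m$-generated Bruck loops of exponent $n$, if $n$ is odd.*

*Moreover, an $n$-Burnside element of a residually finite group has locally finite normal closure.*

For groups of exponent $n$, Theorem 1 is due to E. Zelmanov [16], combined with the reduction of P. Hall and G. Higman [6] and the classification of finite simple groups. The 3-transposition groups are locally finite [2], and 3-generated 4-transposition groups are finite [7]. The finiteness question for keis of exponent $n$ was raised by M. Niebrzydowski and J. Przytycki [8]. Their displacement groups need not have exponent $n$ [12]. The unrestricted Burnside Problem for Bruck loops has a negative answer [3], and the restricted one was solved for a special class in [11]. To our knowledge, all three parts of Corollary 2 were open for general $n$.

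The condition $a^n=1$ cannot be dropped, as the groups $C_p\wr C_{p^k}$ show.

Sections 2–4 reduce the theorem to virtually pro-$p$ groups. They use the classification, Zelmanov's theorem, and a theorem of N. Nikolov and D. Segal. The main argument is in Sections 5 and 6. It starts by linearizing the relation $[v,a]^{q}=1$ in $v$, as was done in [5] for groups with triality. Just infinite enveloping algebras are used in [17], and identities of least degree in just infinite Lie algebras in [10]. Here an identity of least degree makes a certain bimodule finitely generated on both sides. We then count its endomorphisms. The count is an algebraic analogue of the fact that a subfactor of finite index has finite-dimensional relative commutant.

## 2. Linear and almost simple groups

**Lemma 2.1.** *Let $\Gamma$ be a linear group over a field with no nontrivial abelian normal subgroup. Then the centralizer of any $n$-Burnside element $a\in\Gamma$ has finite index.*

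*Proof.* Let $\mathbf G$ be the Zariski closure of $\Gamma$ over an algebraically closed field, and put $\mathbf S=\mathbf G^\circ/R(\mathbf G^\circ)$. By density, $[g,a]^n=1$ for all $g\in\mathbf S$. Every automorphism of $\mathbf S$ stabilizes a Borel subgroup [14, Theorem 7.2].

Let $\mathbf B$ be any $a$-invariant Borel subgroup. The commutators with $a$ form a connected subgroup of finite exponent in the torus $\mathbf B/\mathbf B_u$, so $a$ centralizes this torus. Hence $a$ fixes the simple roots and normalizes every minimal parabolic subgroup $\mathbf P\supsetneq\mathbf B$.

The group $\mathbf P/R(\mathbf P)$ is $SL_2$ or $PGL_2$, and $a$ acts on it as conjugation by a matrix $c$. Suppose $c$ is not scalar. Then $c_{12}c_{21}\ne0$ in a suitable basis. For $g=\operatorname{diag}(t,t^{-1})$ the trace
$$\operatorname{tr}[g,c]=2-c_{12}c_{21}(t-t^{-1})^2/\det c$$
takes infinitely many values, which is impossible. Thus $a$ normalizes all Borel subgroups of $\mathbf P$.

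Any two Borel subgroups are joined by a chain of such steps, so $a$ normalizes all of them. Therefore every $[g,a]$ lies in the finite centre of $\mathbf S$. By connectedness, $a$ centralizes $\mathbf S$. The soluble normal subgroup $\Gamma\cap R(\mathbf G^\circ)$ is trivial, so $a$ centralizes $\Gamma\cap\mathbf G^\circ$. ∎

**Lemma 2.2.** *A finite almost simple group $A$ generated by $m$ elements that are $n$-Burnside has order bounded in terms of $m$ and $n$.*

*Proof.* Let $S$ be the socle. We use the classification, and we may ignore finitely many groups $S$.

**Alternating groups.** Let $S=\operatorname{Alt}(d)$. Some generator $a$ moves at least $d/m$ points. So there is a set $\Delta$ with $|\Delta|\ge d/3m$ and $\Delta a\cap\Delta=\varnothing$. For $g\in\operatorname{Alt}(\Delta)$, the elements $g$ and $[g,a]$ have the same order. This bounds $d$.

**Groups of Lie type of bounded rank.** The group $\operatorname{Aut}S/\operatorname{Inndiag}S$ embeds in the product of a cyclic group and $S_3$. Hence $A\cap\operatorname{Inndiag}S$ has index at most $6n$ in $A$, and $A$ is linear of bounded degree.

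If the orders were unbounded, an ultraproduct of such groups would be an infinite linear group. It would contain $m$ elements that are $n$-Burnside and have trivial common centralizer. None of its nonidentity elements would commute with all its conjugates. This contradicts Lemma 2.1.

**Classical groups of large dimension.** Let $V$ be the natural module, of large dimension $d$ over a field of order $p^e$. We shall find a generator $a$, a subspace $W$ of dimension $n+1$, and an element $g$ of the quasisimple classical group with the following action: $g$ is a regular unipotent on $W$ and the identity on $Wa$. Then $[g,a]$ is a regular unipotent on $Wa$. So $[g,a]^n$ is not scalar, a contradiction.

First suppose that all generators act semilinearly on $V$. For a generator $a$, take $U$ maximal subject to $U\cap Ua=0$, and let $V_0$ be a complement to $U+Ua$. By maximality, $va\in\langle v\rangle+U+Ua$ for every $v\in V_0$. If $\dim U<d/4m$, it follows that $a$ acts on $V_0$ as a nonzero scalar $\lambda$ modulo $U+Ua$. Then $a$ is linear and $\operatorname{rank}(a-\lambda)\le4\dim U<d/m$. The generators have no common eigenvector, so $\dim U\ge d/4m$ for some $a$.

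If $S$ is a special linear group, take any $W\subseteq U$ of dimension $n+1$. Otherwise we construct $W\subseteq U$ with $W\oplus Wa$ totally singular, one basis vector at a time. A new vector $w$ must satisfy boundedly many linear conditions, be singular, and satisfy $(w,wa)=0$. The last two conditions amount to at most $2e$ homogeneous quadratic equations over $\mathbb F_p$. By the Chevalley–Warning theorem they have a nonzero solution in every 5-dimensional subspace. The stabilizer of $W\oplus Wa$ induces the special linear group on it, so $g$ exists.

It remains to consider $S=PSL(V)$ with a generator $a$ that interchanges $V$ and $V^*$. The same construction gives a subspace $W$ annihilated by $Wa\subseteq V^*$. Take $g$ to be a regular unipotent on $W$ and the identity on a complement. ∎

## 3. Just infinite groups

From now on, generation and subgroups in profinite groups are topological unless we say otherwise. An infinite profinite group is *just infinite* if all its nontrivial normal subgroups are open. It is *hereditarily just infinite* if every nontrivial subgroup with open normalizer is open.

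Suppose that $G$ is hereditarily just infinite and not virtually abelian. Then every open subgroup has trivial centralizer and open derived subgroup. Also, $[N,a]$ is open whenever $N$ is open and $a\ne1$.

**Lemma 3.1.** *If Theorem 1 fails for $m,n$, then there is a hereditarily just infinite group $G$ generated by $m$ elements that are $n$-Burnside. It can be chosen not virtually abelian, and with composition factors of bounded order.*

*Proof.* Let $H$ be the profinite completion of the universal group generated by $n$-Burnside elements $a_1,\dots,a_m$. By assumption $H$ is infinite.

Every virtually abelian quotient of $H$ is finite. Indeed, if $A$ is an open abelian normal subgroup of such a quotient, then each $[A,a_i]$ is finitely generated of exponent dividing $n$. So $[A,H]$ is finite. Modulo $[A,H]$ the group is central-by-finite and generated by finitely many torsion elements, hence finite.

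Consider a nonabelian chief factor $S^k$ of $H$. If $k=1$, Lemma 2.2 bounds $|S|$. If $k>1$, some $a_i$ moves a simple factor. For $s$ in that factor, $s$ and $[s,a_i]$ have the same order. So $S$ has exponent dividing $n$, and $|S|$ is bounded by the classification.

Let $p$ be a prime dividing neither $n$ nor any of these orders $|S|$. Every chief factor of order divisible by $p$ is then central. So $H$ has a normal $p$-complement, and this complement contains all $a_i$. Thus all composition factors of $H$ have bounded order.

Let $N$ be an open normal subgroup of $H$. The chief factors $N/M$ have bounded order: the abelian ones are quotients of the finite group $N/N'$, and the others have at most $|H:N|$ simple factors. Therefore the intersection of all such $M$ is open. It follows that $N$ is not the closure of the union of a chain of smaller normal subgroups of $H$. By Zorn's Lemma, $H$ has a just infinite quotient $G$. It is not virtually abelian, so its open normal subgroups have trivial centralizers.

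We finish with a standard argument of J. S. Wilson [15]. Suppose that $L\ne1$ has infinite index and is normalized by an open normal subgroup $N$. Since $C_G(N)=1$, we may replace $L$ by $L\cap N\neq 1$. Let $E$ be a minimal nontrivial intersection of conjugates of $L$. Distinct conjugates of $E$ intersect trivially and commute. Since $E$ is not normal, some $a_i$ moves one of these conjugates. As above, $E$ has exponent dividing $n$. The product of the conjugates of $E$ is then an open subgroup of exponent dividing $n$. It is finite by the solution of the Restricted Burnside Problem, a contradiction. ∎

## 4. Chief factors

In this section $G$ is the group of Lemma 3.1, and $a\neq1$ is one of its generators.

**Proposition 4.1.** *The group $G$ is virtually pro-$p$ for some prime $p$.*

We use the following theorem of Nikolov and Segal [9, Corollary 1.15]. In a finitely generated just infinite profinite group that is not virtually abelian, every abstract normal subgroup is closed.

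**Lemma 4.2.** *Let an open subgroup $K$ of $G$ act continuously on finite groups $A_1,A_2,\dots$, with $|K:C_K(A_i)|\to\infty$. Then $|A_i:C_{A_i}(t)|\to\infty$ for every $1\ne t\in K$.*

*Proof.* Otherwise, pass to a subsequence on which these indices are bounded. The elements $s\in K$ for which $|A_i:C_{A_i}(s)|$ is bounded form a nontrivial abstract normal subgroup $U$. By the theorem just quoted, $U$ is open.

Since $U$ is finitely generated, $C_{A_i}(U)$ has bounded index in $A_i$. So does its $K$-invariant core $D_i$. Hence a fixed open subgroup $U_0\le U$ centralizes all $D_i$ and all $A_i/D_i$. Then the open subgroup $U_0'$ centralizes every $A_i$, a contradiction. ∎

**Lemma 4.3.** *Let $T$ be a finite subset of $G\setminus\{1\}$. Every finite transitive $G$-set of sufficiently large size has a point that is moved by all elements of $T$.*

*Proof.* Suppose that $K_i$ are open subgroups with $|G:K_i|\to\infty$, and that every conjugate of $K_i$ meets $T$. Passing to a subsequence, we find a subgroup $K$ such that, for each open normal $N$, we have $K_iN=KN$ for large $i$. Every conjugate of $K$ meets $T$.

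Thus $G$ is the union of the finitely many closed sets $\{g:t^g\in K\}$, $t\in T$. One of them contains a coset $gN$. The elements $t^{gv}$, $v\in N$, generate a nontrivial subgroup normalized by $N$. Hence $K$ is open.

For large $i$ we have $K_i<K$. Choose a maximal subgroup $M_i$ of $K$ containing $K_i$. Each open normal $N\le K$ satisfies $M_iN=K$ for large $i$, so $|K:M_i|\to\infty$. Along a subsequence, a fixed $t\in T\cap K$ fixes a proportion at least $1/|T|$ of the cosets of $M_i$. After conjugating $M_i$ we may assume $t\in M_i$.

Let $A=A_i$ be a minimal normal subgroup of the primitive group induced by $K$ on these cosets. Let $D$ be the point stabilizer in $A$. We have $|A_i|\to\infty$, and the composition factors are bounded, so $|K:C_K(A_i)|\to\infty$. The proportion of fixed points of $t$ is the probability that $z^tz^{-1}\in D$ for a random $z\in A$. We show that it tends to $0$.

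If $A$ is abelian, then $D=1$ and Lemma 4.2 applies directly. Otherwise $A$ is a product of simple groups $S_j$ of bounded order. They are permuted transitively by $M_i$, and $D$ contains none of them. Either all projections of $D$ to the $S_j$ are proper, or, by Scott's lemma [13], $D$ is a product of diagonal subgroups each involving at least two factors. In both cases there is a permutation $j\mapsto j'$ such that the projection $D_j$ of $D$ to $S_jS_{j'}$ does not contain $S_j$.

Let $E_j$ be the event that the projection of $z^tz^{-1}$ lies in $D_j$. It depends on at most four coordinates of $z$, and each coordinate affects at most four events. If $t$ does not centralize $S_j$, then the elements $z^tz^{-1}$ generate a normal subgroup containing $S_j$. In that case $E_j$ has probability at most $1-|S_j|^{-4}$. By Lemma 4.2 the number of such $j$ tends to infinity. So does the number of independent events among them. This is the required contradiction. ∎

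*Proof of Proposition 4.1.* Choose $g$ such that $x=[g,a]$ has the largest possible order $k$. There is an open normal subgroup $N$ such that $[gv,a]$ has order $k$ for all $v\in N$.

If $a$ commuted with all $a^{gv}$, $v\in N$, then the open subgroups $[N,a]$ and $[N,a^g]$ would commute. So we may assume that $b=a^g$ does not commute with $a=bx$. In particular $b\notin\langle x\rangle$. Since $[gv,a]=v^{-1}v^bx$, we obtain
$$\prod_{j=0}^{k-1}(v^{-1})^{x^{-j}}\,v^{\,bx^{-j}}=1\qquad(v\in N).\tag{4.1}$$
The $2k$ conjugating elements in (4.1) are distinct. Let $T$ be the set of quotients $hh'^{-1}$ of distinct ones.

Suppose that nonabelian chief factors occur inside every open normal subgroup. Then their orders are unbounded, and so are their numbers of simple factors. By Lemma 4.3, some chief factor inside $N$ has a simple factor that is moved by all of $T$. A nonidentity element of this simple factor violates (4.1). Hence $G$ has an open normal prosoluble subgroup $G_0\le N$.

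If the centralizers of the chief factors inside $G_0$ have bounded index, then $G$ is virtually pronilpotent. Being just infinite, it is then virtually pro-$p$. So assume that $|G:C_G(V_i)|\to\infty$ for some abelian chief factors $V_i$ inside $G_0$. By (4.1), each $V_i$ is annihilated by a fixed linear combination $\beta$ of $2k$ distinct group elements with coefficients $\pm1$.

Extend scalars to the algebraic closure and take an irreducible constituent of $V_i$. It has the same kernel as $V_i$, and it is induced from a primitive module $U_i$ of an open subgroup $K_i$. The indices $|G:K_i|$ are bounded. Otherwise Lemma 4.3 gives a block whose images under the $2k$ elements are distinct, and $\beta$ does not annihilate that block.

We may therefore assume that $K_i=K$ for all $i$. The order of the image of $K$ on $U_i$ tends to infinity. Splitting $\beta$ along the cosets of $K$, we get fixed distinct elements $1=g_0,g_1,\dots,g_s\in K$ with
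$$\textstyle\sum_{j=0}^s\varphi_jg_j=0\quad\text{on }U_i,\tag{4.2}$$
where $\varphi_j=\pm1$.

Let $\Phi$ be the Fitting subgroup of the image of $K\cap G_0$ on $U_i$, and let $Z$ be its centre. By primitivity, all characteristic abelian subgroups of $\Phi$ consist of scalars. By the standard structure of such nilpotent groups, $\Phi/Z$ is abelian of squarefree exponent. This exponent is bounded, since only finitely many primes occur. Representatives of distinct cosets of $Z$ are linearly independent operators, because they are eigenvectors for conjugation by $\Phi$ with distinct characters.

The index of $C_K(\Phi/Z)$ tends to infinity. Indeed, suppose that a fixed open subgroup $K_1\le K\cap G_0$ centralizes $\Phi/Z$ for infinitely many $i$. Then $K_1'$ centralizes $\Phi$, so its image lies in $Z$. Thus the open subgroup $K_1''$ acts trivially on these $U_i$, which is false.

We now eliminate the terms of (4.2) one at a time. Suppose that $\varphi_0\neq0$ and that all $\varphi_j$ lie in the span of a subgroup $E$, where $Z\le E\le\Phi$ and $|E:Z|$ is bounded. Fix $l\ge1$. The subgroup $C_\Phi(E)$ has bounded index in $\Phi$. By Lemma 4.2, the index of $\{e\in\Phi:[e,g_l]\in E\}$ tends to infinity. So for large $i$ there is $e\in C_\Phi(E)$ with $[e,g_l]\notin E$.

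Multiply (4.2) by $e$ on the left and by $e^{g_l}$ on the right, and subtract the two results. This replaces $\varphi_j$ by $\varphi_j(e-e^{g_lg_j^{-1}})$. The coefficient $\varphi_l$ becomes zero. The coefficient $\varphi_0$ stays nonzero, since $e$ and $e^{g_l}$ lie in different cosets of $E$. The new coefficients again lie in the span of a subgroup of bounded order modulo $Z$. After $s$ steps we have $\varphi_0=0$, a contradiction. ∎

## 5. Identities in just infinite algebras

This section and the next prove the following statement.

**Proposition 5.1.** *Let $G$ be a finitely generated, hereditarily just infinite, virtually pro-$p$ group that is not virtually abelian. Then $G$ has no nontrivial $n$-Burnside element.*

Suppose that $a\ne1$ is such an element. Let $P$ be an open normal pro-$p$ subgroup, and replace $G$ by $P\langle a\rangle$. For $v\in P$ we have $[v,a]^q=1$, where $q$ is the $p$-part of $n$. By Lemma 2.1, **no open subgroup of $G$ is linear over a field.**

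Let $F$ be a finite field of characteristic $p$ over which $X^n-1$ splits. All simple $F[[G]]$-modules are then one-dimensional. Modules are taken to be profinite, and ideals, submodules and spans are taken to be closed. An infinite algebra or module is *just infinite* if all its nonzero ideals, respectively submodules invariant under the operators considered, are open.

The radical of $F[[G]]$ is open, and open submodules of finitely generated modules are finitely generated. By Nakayama's Lemma, such a submodule is not the closure of the union of a chain of proper submodules. So Zorn's Lemma provides just infinite quotients of infinite finitely generated modules with operators.

In particular, $F[[G]]$ has a just infinite quotient algebra $B$. It is prime, and $G$ embeds in $B^\times$. Let $\mathfrak m$ be the radical of $B$, and put $\delta_i=\dim B/\mathfrak m^i$. For open normal subgroups $N,K\le P$ of $G$ we write
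$$\mathfrak n=(N-1)B,\qquad \mathfrak k=(K-1)B.$$
These ideals form a base of neighbourhoods of $0$.

**Lemma 5.2.** *Regard $B$ as an $(N,G)$-bimodule. Every quotient $W$ of $B^s$ has an open sub-bimodule that embeds in some $B^{s'}$.*

*Proof.* Let $B/M$ be a just infinite quotient bimodule. The intersection of the finitely many translates $gM$ is an ideal of infinite index, so it is zero. Take a smallest family of translates with zero intersection, and omit one member. The intersection $Y$ of the others is nonzero and embeds in some $B/gM$. Hence $Y$ is just infinite.

The sum $\sum_g gY$ is a nonzero ideal, so it is open. Thus $B^s$ has an open sub-bimodule that is a finite sum of just infinite sub-bimodules $Y_j$, each isomorphic to some $gY$. Choose a maximal subfamily whose direct sum injects into $W$. The image of this sum meets the image of every other $Y_j$ in a subgroup of finite index. Therefore it is open in $W$. ∎

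Consider formal power series over $F$ in noncommuting variables $u_1,u_1',\dots,u_d,u_d'$. For $v=(v_1,\dots,v_d)\in P^d$ we evaluate them in $B$ at
$$u_i=v_i-1,\qquad u_i'=v_i^a-1.$$
Call a series *full* if each of its monomials involves every index $1,\dots,d$. A *left identity of degree $d$* on $N$ is a relation
$$\textstyle\sum_l b_l\,h_l(v)=0\qquad(v\in N^d),\tag{5.1}$$
with finitely many $b_l\in B$ and full series $h_l$, subject to two conditions.

- The degree $d$ part of $h_l$ is $c_l\,\phi(u_1'-u_1,\dots,u_d'-u_d)$. Here $c_l\in F$, and $\phi\ne0$ is a multilinear polynomial independent of $l$.
- The *leading coefficient* $b=\sum c_lb_l$ is nonzero.

There is no left identity of degree $0$. *Right identities* are defined in the same way, with the $b_l$ on the right.

Both kinds of identity exist. Expand $([v_1\cdots v_q,a]-1)^q$ as a series and let $h$ be the sum of its full monomials. The whole series vanishes on $P^q$. By inclusion and exclusion, so does $h$. Its degree $q$ part is $\sum_{\pi\in S_q}\prod_i(u'_{\pi(i)}-u_{\pi(i)})$.

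Fix a left identity and a right identity whose degrees are least possible, the minimum being taken over all $N$. Let $N_0\le P$ be an open normal subgroup on which both hold.

Consider the functions $N_0\to B$ that are constant modulo $\mathfrak n$ on the cosets of $N$, for every $N\le N_0$. They form a profinite algebra. Let $R$ be its subalgebra generated by the constants $B$ and by the function
$$\xi(x)=x-1.$$
Let $I$ be the ideal of $R$ generated by $\xi$, and put $M_k=I^k/I^{k+1}$.

The group $G$ acts continuously on $R$ by substitution: $(g*\psi)(x)=\psi(x^g)$. This action fixes the constants, and $g*\xi=\xi^g=g^{-1}\xi g$. So $G$ acts on each $M_k$ by $B$-bimodule automorphisms.

Let $K\le N_0$ be an open normal subgroup of $G$. Let $Z$ be a $B$-bimodule on which $K$ acts continuously by bimodule automorphisms. We call $Z$ *admissible* if it is generated by a finite set $C$ with the following properties.

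- **(A1)** $t*c=t^{-1}ct$ for all $t\in K$ and $c\in C$.
- **(A2)** There is an open ideal $\mathfrak b$ such that, for each $N$, some open ideal $J$ satisfies $\mathfrak bCJ\subseteq\mathfrak nZ$ and $JC\mathfrak b\subseteq Z\mathfrak n$.

Take $\mathfrak n\subseteq\mathfrak m\mathfrak b$ in (A2). Then $\mathfrak bZ/\mathfrak m\mathfrak bZ$ is a quotient of $|C|$ copies of $(\mathfrak b/\mathfrak m\mathfrak b)\otimes(B/J)$, so it is finite. Thus **$\mathfrak bZ$ is a finitely generated left module.** Likewise $Z\mathfrak b$ is a finitely generated right module.

**Lemma 5.3.** *The bimodule $M_1$ is admissible, with $C=\{\xi\}$.*

*Proof.* Property (A1) is clear. Let (5.1) be the chosen left identity. Renumber the variables so that $\phi=y_1\phi'(y_2,\dots,y_d)+\cdots$, where $\phi'\ne0$ and the other monomials do not begin with $y_1$.

Write $h_l=u_1h_{l0}+u_1'h_{l1}+\cdots$, where $h_{l0}$ and $h_{l1}$ do not involve the index $1$. Every remaining monomial either begins with another index or involves the index $1$ at least twice. The series $h_{l0}$ and $h_{l1}$ are full in the indices $2,\dots,d$. Their parts of degree $d-1$ are $-c_l\phi'$ and $c_l\phi'$, evaluated at the $u_i'-u_i$.

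Fix $N\le N_0$ and put $W=M_1/\mathfrak nM_1$. Let $v_1=x$ be the variable, and let $v=(v_2,\dots,v_d)\in N^{d-1}$. The remaining monomials have values in $\mathfrak nI+I^2$. Hence in $W$ we have
$$\textstyle\sum_l\big(b_l\xi\,h_{l0}(v)+b_l\xi^a\,h_{l1}(v)\big)=0.\tag{5.2}$$
This has the form of a left identity of degree $d-1$ with coefficients in $W$. Its leading coefficient is $w=b\xi^a-b\xi$.

For $t\in N$ and $u,u'\in B$, we have $t*(u\xi u')=u\xi tu'$ in $W$. So $W$, with this left action of $N$, is a quotient of $(B/\mathfrak n)\otimes B$ as an $(N,G)$-bimodule. By Lemma 5.2, some open sub-bimodule $Y\subseteq W$ embeds in $B^{s'}$. Choose an open normal subgroup $N_1\le N$ of $G$ that acts trivially on both sides of $W/Y$.

Apply $(t-1)*$ to (5.2), where $t\in N_1$. All coefficients then lie in $Y$, and we may take their coordinates in $B$. By the minimality of $d$, every coordinate of $(t-1)*w$ is zero. So $t*w=w$.

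Next, $w(t-1)$ lies in $Y$ and is annihilated on the left by $N_1-1$. Since $B$ is prime, $w(t-1)=0$.

For $t\in N_1$ we have $\xi^{ta}=(\xi^a)^{t^a}$. Therefore
$$b\xi^at^a-b\xi t=t*w=w=wt^a=b\xi^at^a-b\xi t^a .$$
Thus $b\xi$ is fixed under right multiplication by all $t^at^{-1}$, $t\in N_1$. These elements generate the open subgroup $[N_1,a]$. Hence $b\xi J\subseteq\mathfrak nM_1$ for some open ideal $J$.

Conjugating by $g\in G$ and then applying $g^{-1}*$ gives $b^g\xi J\subseteq\mathfrak nM_1$. So the open ideal generated by $b$, which does not depend on $N$, satisfies the first inclusion of (A2). The right identity gives the second inclusion in the same way. We take for $\mathfrak b$ the intersection of the two ideals. ∎

**Lemma 5.4.** *We have $\delta_i^{1/i}\to1$.*

*Proof.* Let $r$ elements generate the left module $\mathfrak bM_1$, and fix $e\ge1$. Choose $1\ne x\in N_0$ so close to $1$ that the ideal $\mathfrak a$ generated by $x-1$ lies in $\mathfrak m^e\cap\mathfrak m\mathfrak b$.

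Evaluation at $x$ shows that $\mathfrak b\mathfrak a$ is generated as a left ideal by $r$ elements modulo $\mathfrak a^2\subseteq\mathfrak m\mathfrak b\mathfrak a$. By Nakayama's Lemma these elements generate it. Hence
$$\delta_i\le\dim B/\mathfrak b\mathfrak a+r\delta_{i-e},$$
and $\limsup\delta_i^{1/i}\le r^{1/e}$. Since $e$ is arbitrary, the lemma follows. ∎

## 6. Bimodules with operators

**Lemma 6.1.** *If $Z$ is admissible, then an open subgroup of $K$ acts trivially on $\mathfrak bZ\mathfrak b$.*

*Proof.* Let $\omega$ be the augmentation ideal of $F[[K]]$, and put $Z_j=\omega^j*Z$.

**Step 1.** We show that $Z_j/Z_{j+1}$ is finite for large $j$.

Let $U$ be the span of the conjugates $c^g$, where $c\in C$ and $g\in G$. It is a finitely generated right $F[[G]]$-module under conjugation, and $Z=BU$. By (A1), $Z_j=B\cdot U_j$, where $U_j$ is the image of $U$ under the conjugation action of $\omega^j$.

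Refine the chain $(U_j)$ to a chain of $G$-submodules with one-dimensional factors. This refines $(Z_j)$ to a chain of bimodules with factors of the form $Be$, where $eg=\chi(g)ge$ for a character $\chi$ of $G$. The left annihilator of such an $e$ is a two-sided ideal. So each factor is either finite or free of rank one as a left module.

Suppose that $s$ of the factors in $\bar Z=Z/Z_j$ are free. Lifting their generators gives a free left submodule $L\subseteq\bar Z$ of rank $s$ and finite index. Choose $e_0$ with $\mathfrak m^{e_0}\bar Z\subseteq L$. Let $r$ elements generate $\mathfrak bZ$. Since $\mathfrak m^{i+e_0}\mathfrak b\bar Z\subseteq\mathfrak m^iL$, we have
$$s\delta_i\le\dim\bar Z/\mathfrak m^{i+e_0}\mathfrak b\bar Z\le\dim\bar Z/\mathfrak b\bar Z+r\delta_{i+e_0}.$$
By Lemma 5.4, $\liminf\delta_{i+e_0}/\delta_i=1$. Hence $s\le r$, independently of $j$. This completes Step 1.

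Put $X_j=\mathfrak bZ_j\mathfrak b=\omega^j*(\mathfrak bZ\mathfrak b)$. The ideals $\mathfrak b$ and $\omega^j$ are finitely generated on each side. So $X_j$ is a finite sum of images of the left module $\mathfrak bZ$, and also a finite sum of images of the right module $Z\mathfrak b$. Thus $X_j$ is finitely generated on each side.

Fix $j$ as in Step 1. Then $X_j/X_{j+1}$ is finite. If $X_j$ is finite, a power of $\omega$ annihilates $\mathfrak bZ\mathfrak b$, and the lemma follows.

So suppose that $X_j$ is infinite. Let $X$ be a just infinite quotient of $X_j$ as a bimodule with $K$-action. Since $X/(\omega*X)$ is finite, so is every $X/(\omega^i*X)$. Hence $K$ does not act through a finite $p$-group. As $K$ is just infinite, it acts faithfully on $X$.

**Step 2.** We show that $K$ is linear, which is a contradiction.

Let $A$ be the image of the abstract group algebra $F[K]$ in $\operatorname{End}X$. For $0\ne\theta\in A$, the span of $A\theta X$ is a nonzero $K$-invariant sub-bimodule. So it contains $\mathfrak m^eX$ for some $e$.

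It follows that $A$ is prime. Indeed, if $\theta'A\theta=0$ with $\theta'\ne0$, then $\mathfrak m^e$ annihilates the open span of $A\theta'X$. This would make $X$ finite.

Let $\theta_1,\dots,\theta_k\in A$ be linearly independent over the extended centroid of $A$. We use Martindale's lemma [1, Theorem 2.3.3]. It gives operators $T_i$ of the form $\theta\mapsto\sum_\nu\alpha_\nu\theta\alpha_\nu'$, with $\alpha_\nu,\alpha'_\nu\in A$, such that
$$T_i(\theta_i)\ne0,\qquad T_i(\theta_l)=0\quad(l\ne i).$$
Choose $e\geq 1$ so that the span of $A\,T_i(\theta_i)X$ contains $\mathfrak m^eX$ for every $i$. Let $r$ elements suffice to generate $X$ on each side. Note that $r$ does not depend on $k$.

Let $Y$ be an open $K$-invariant sub-bimodule of $X$. Put $Y^+=\{z\in X:\mathfrak m^ez\subseteq Y\}$, and let $\mathfrak c$ be the right annihilator of $X/Y^+$ in $B$. To a tuple $(b_1,\dots,b_k)\in B^k$ assign the endomorphism
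$$z\longmapsto\textstyle\sum_l(\theta_lz)\,b_l$$
of the left $B$-module $X/Y$.

Suppose this endomorphism is zero. Applying $T_i$ gives $(T_i(\theta_i)X)b_i\subseteq Y$. Hence $\mathfrak m^eXb_i\subseteq Y$, that is, $b_i\in\mathfrak c$. Therefore
$$k\dim B/\mathfrak c\le\dim\operatorname{End}_B(X/Y)\le r\dim X/Y.$$
On the other hand, $X/Y^+$ is an $r$-generated right $B/\mathfrak c$-module. So
$$k\dim X/Y^+\le r^2\dim X/Y.\tag{6.1}$$

Apply (6.1) to the chain $Y_0=\mathfrak m^{el}X$, $Y_{i+1}=Y_i^+$. Here $Y_{l-1}\ne X$, because $\mathfrak m^{e(l-1)}X\ne\mathfrak m^{el}X$. If $k>2r^2$, we get
$$2^{l-1}\le\dim X/Y_0\le r\delta_{el}\qquad\text{for all }l,$$
contrary to Lemma 5.4.

Thus the central closure of $A$ has dimension at most $2r^2$ over its extended centroid, which is a field. The group $K$ embeds in its group of units. So $K$ is linear. ∎

We need the same conclusion in higher degrees.

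**Lemma 6.2.** *For every $k\ge1$ there is an open ideal $J$ such that an open subgroup of $G$ acts trivially on $JM_kJ$.*

*Proof.* The case $k=1$ follows from Lemmas 5.3 and 6.1. Let $k\ge2$, and suppose that an ideal $J_1$ and a subgroup $K_1$ work for all smaller values.

Choose an open normal subgroup $K\le K_1\cap N_0$ of $G$ with $\mathfrak k\subseteq J_1^2$. Let $M'$ be the image in $M_k$ of $\sum_{0<i<k}I^i\mathfrak kI^{k-i}$. By induction, $K$ acts trivially on $J_1M'J_1$.

We claim that $Z=M_k/M'$ is admissible. In $Z$, an element of $K$ standing between two occurrences of $\xi$ can be replaced by $1$. So $Z$ is generated by the finitely many words $\xi h_1\xi\cdots h_{k-1}\xi$, where the $h_i$ run over a transversal of $K$ in $G$. These words satisfy (A1). Each is a multiple by a group element, on either side, of a word
$$z=\xi^{g_1}\cdots\xi^{g_k}.$$
It suffices to verify (A2) for all such $z$, with the same ideals.

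Fix $N\le K$, and let $\mathfrak b,J$ be the ideals given by Lemma 5.3. Consider a left-normed group commutator $y(x)=[x^{f_1},\dots,x^{f_k}]$ with $f_i\in G$. The map $\psi\mapsto\psi\circ y$ induces a bimodule homomorphism $M_1\to M_k$. It sends $\xi$ to the left-normed ring commutator $[\xi^{f_1},\dots,\xi^{f_k}]$. Hence every linear combination $\lambda$ of such ring commutators satisfies $\mathfrak b\lambda J\subseteq\mathfrak nM_k$.

For $s\in K$ and $t\in N$, take
$$\lambda=[\,\xi^{g_1s}-\xi^{g_1},\ \xi^{g_2},\dots,\xi^{g_{k-1}},\ \xi^{g_kt}-\xi^{g_k}\,].$$
Expand $\lambda$ into products of its $k$ entries, and work in $Z/\mathfrak nZ$. The last entry stands at one end of each product. If it stands at the left end, the product acquires the left factor $t^{-1}-1$ and vanishes. If the first entry stands at an inner position, the product vanishes in $Z$. Only the product in the original order survives. Therefore
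$$\lambda\equiv(s^{-1}-1)\,z\,(t-1)\pmod{\mathfrak nZ}.$$
Letting $s$ and $t$ vary gives $(\mathfrak b\mathfrak k)\,z\,(\mathfrak nJ)\subseteq\mathfrak nZ$. The ideal $\mathfrak b\mathfrak k$ is open and does not depend on $N$. The other inclusion in (A2) is symmetric, and the claim is proved.

By Lemma 6.1, an open subgroup $K_2\le K$ acts trivially on $\mathfrak b_1Z\mathfrak b_1$ for some open ideal $\mathfrak b_1$. Put $J_2=J_1\mathfrak b_1\cap\mathfrak b_1J_1$. Then $(t-1)(t'-1)$ annihilates $J_2M_kJ_2$ for all $t,t'\in K_2$. So the Frattini subgroup of $K_2$, which is open, acts trivially on $J_2M_kJ_2$. ∎

*Proof of Proposition 5.1.* Choose an open ideal $J$ and an open subgroup $K\le P$ that satisfy Lemma 6.2 for $k=1,2,3,4$. Let $\omega$ be the augmentation ideal of $F[[K]]$. Applying the four statements in succession gives
$$J^4(\omega^4*\xi)J^4\subseteq I^5.$$
Take an open normal subgroup $N\le K\cap N_0$ of $G$ with $N-1\subseteq\omega^4$ and $\mathfrak n\subseteq J^4$.

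Since $C_G(N)=1$, there is $v\in N$ with $x=[v,a]\ne1$. Then $x\in N$ and $(x-1)^q=0$. Let $\mathfrak a$ be the ideal of $B$ generated by $x-1$. Let $\mathfrak u\subseteq\mathfrak a$ be the ideal generated by all $x^t-x$, $t\in N$. Evaluating at $x$ and using $\mathfrak a\subseteq J^4$, we obtain
$$\mathfrak a\mathfrak u\mathfrak a\subseteq\mathfrak a^5.\tag{6.2}$$

Modulo $\mathfrak u$, the element $x$ has at most $|G:N|$ conjugates, and they commute with each other. Put $l=q|G:N|$. The ideal $\mathfrak a^l$ is spanned by the products
$$(x^{g_1}-1)\cdots(x^{g_l}-1)\,b,\qquad g_i\in G,\ b\in B.$$
Work modulo $\sum_{i+j=l-2}\mathfrak a^i\mathfrak u\mathfrak a^j$. We may then replace each $g_i$ by a fixed representative of its coset modulo $N$, and we may reorder the factors. Some factor occurs $q$ times, so the product vanishes. By (6.2),
$$\mathfrak a^{l+2}\subseteq\sum_{i+j=l-2}\mathfrak a^i(\mathfrak a\mathfrak u\mathfrak a)\mathfrak a^j\subseteq\mathfrak a^{l+3}.$$
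Nakayama's Lemma gives $\mathfrak a^{l+2}=0$. This is impossible, since $B$ is prime and $\mathfrak a\ne0$. ∎

## 7. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* If the theorem fails, Lemma 3.1 gives a hereditarily just infinite group that is generated by finitely many $n$-Burnside elements and is not virtually abelian. It is virtually pro-$p$ by Proposition 4.1. This contradicts Proposition 5.1. ∎

*Proof of Corollary 2.* (1) For $d\in D$ we have $[g,d]=d^gd$. So $d$ is a $(2\cdot n!)$-Burnside element.

(2) Let $R_x$ be the right translations of the kei. They are automorphisms with $R_x^2=1$, and they form a normal subset of the group $H$ that they generate. The group $H$ is generated by the translations by the $m$ generators, and every orbit of $H$ contains a generator.

For a sequence as in the definition of exponent, $R_{x_i}=R_{x_0}(R_{x_0}R_{x_1})^i$. Hence $(R_xR_y)^n=1$ for all $x,y$, and each $R_x$ is $2n$-Burnside. The kei therefore has at most $m\,f(m,2n)$ elements.

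(3) Let $L_x$ be the left translations of the loop, and let $\iota$ be the inversion. We use the standard identities [4]
$$L_{x^k}=L_x^k,\qquad L_yL_xL_y=L_{y(xy)},\qquad L_{xy}^2=L_xL_y^2L_x,\qquad \iota L_x\iota=L_x^{-1}.$$
The set of all $L_x\iota$ is invariant under conjugation by $\iota$ and by every $L_y$. So in the group generated by these maps, each $[g,\iota]$ is a left translation. Thus $\iota$ is $2n$-Burnside. Since $n$ is odd, every $x$ is a square $z^2$, and $L_x\iota=L_z\iota L_z^{-1}$ is $2n$-Burnside as well.

Let $x_1,\dots,x_m$ generate the loop, and put $H=\langle\iota,L_{x_1}\iota,\dots,L_{x_m}\iota\rangle$. Since $L_{xy}$ is a power of $L_{xy}^2$, the set $\{x:L_x\in H\}$ is closed under multiplication. It is therefore the whole loop. So $H$ is transitive, and the loop has order at most $|H|\le f(m+1,2n)$.

Finally, any $m$ conjugates of an $n$-Burnside element of a residually finite group generate a residually finite subgroup. All its finite quotients have order at most $f(m,n)$, so it is finite. ∎
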